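\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\viol}{\mathsf{viol}}
\newcommand{\MGU}{\textsf{MG-Unit}}
\newcommand{\MAB}{\textsf{MAB-Unit}}
\newcommand{\MGR}{\textsf{MG-Reward}}

\title{Bandits with a Constant Switching Cost are PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banks and Sundaram showed in 1994 that index strategies cease to be optimal for the Markovian multi-armed bandit problem once a constant cost is charged for changing arms. Their theorem does not exclude other efficient strategies. The known hardness of restless bandits does not apply either, because here an arm is frozen while it is not played.

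We determine the complexity of computing the optimal value. For every $\delta>0$, approximating it within a factor $1+N^{-\delta}$ is PSPACE-hard, where $N$ is the input length, and it can be computed within $2^{-b}$ in space polynomial in $N$ and $b$. Hardness persists when all numbers are unary and rewards never increase, and also when rewards are martingales. The same classification holds for the multi-token Markov game with unit switching cost. Hence these problems have no FPTAS unless $\mathrm{P}=\mathrm{PSPACE}$, and near-optimal strategies have no polynomial-size circuits unless $\mathrm{PSPACE}=\mathrm{MA}$.

On the algorithmic side, we give a constant-factor approximation for the Markov game with metric switching costs in which the targets carry random rewards and a quota must be collected. This answers a question of Li and Liu. A single strategy achieves the guarantee for all quotas.
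\end{abstract}

\section{Introduction}

In the Markovian multi-armed bandit (MAB) problem, a player repeatedly chooses one of several independent Markov chains, earns a reward that depends on its state, and advances it by one step. The other chains stay where they are. Although the joint state space is exponentially large, the discounted problem can be solved in polynomial time. Gittins and Jones \cite{GJ74} showed that each state has an index, computable from its own chain, such that playing the best index is optimal. Dumitriu, Tetali and Winkler \cite{DTW03} proved the analogous theorem for the \emph{multi-token Markov game}, where the aim is to drive one chain to a target as cheaply as possible.

In applications such as job search and project management, changing arms is not free. Banks and Sundaram \cite{BS94} proved that no index strategy is optimal in this case, even when every switch costs the same amount. Later work produced partial descriptions of optimal strategies, index heuristics and solvable special cases \cite{AT96,Jun04,Nin08}. Li and Liu \cite{LL22} gave constant-factor approximations for the Markov game with switching costs.

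These results do not say whether the problem is actually hard. The failure of index strategies is compatible with an efficient algorithm of another kind. The evidence usually quoted is the theorem of Papadimitriou and Tsitsiklis \cite{PT99} that \emph{restless} bandits are PSPACE-hard, since switching costs can be modelled by restless arms. But a special case of a hard problem need not be hard, and their reduction depends on arms that move while they are not played. We are not aware of any published hardness result, even NP-hardness, for frozen arms and a constant switching cost.

We show that a constant switching cost alone takes the problem from polynomial time to PSPACE-completeness. Approximation is therefore necessary, and we also extend the constant-factor guarantee of \cite{LL22} to random rewards.

\subsection{Problem Definitions and Our Contributions}

All input numbers are rational, and $N$ denotes the input length. Our terminology follows \cite{DTW03,LL22}.

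\begin{definition}[Markov system]
A Markov system, or simply a chain, is a finite Markov chain with a current state and an absorbing target that is reachable from every state. Playing it in a non-target state $s$ incurs a movement cost $C_s>0$ and moves it to $s'$ with probability $P_{s,s'}$.
\end{definition}

\subsubsection{Unit Switching Cost}

A round is a \emph{switch} if it is the first round or if the chain played differs from that of the previous round.

\begin{definition}[\MGU]
We are given independent Markov systems and play one of them in each round. Every switch costs $1$. The game ends when some system reaches its target. We minimize the expected sum of movement and switching costs.
\end{definition}

\begin{definition}[\MAB]
We are given independent finite Markov chains, called arms, with a reward for each state, and a discount factor $\beta\in(0,1)$. In each round $t\ge0$ we play one arm and receive the reward $r_t$ of its current state. We maximize
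$\E\sum_{t\ge 0}\beta^t\big(r_t-\ind[\text{round $t$ is a switch}]\big)$.
\end{definition}

Any other positive constant switching cost gives the same problems after scaling. Our main result is the following.

\begin{theorem}\label{thm:hard}
For every fixed $\delta>0$, it is PSPACE-hard to approximate the optimal value within a factor $1+N^{-\delta}$ for each of the following problems.
\begin{enumerate}
\item[(a)] \MGU{} with acyclic chains and with all numerators and denominators written in unary.
\item[(b)] \MAB{} with unary numbers and positive rewards that never increase along a trajectory.
\item[(c)] \MAB{} with positive rewards that form a martingale along each arm.
\end{enumerate}
The optimal value is positive in all the hard instances.
\end{theorem}

Without switching costs, the instances in (b) are solved by always taking the largest immediate reward. The martingale property in (c) is the one satisfied by posterior means in Bayesian bandits \cite{GM09}. The lower bound is tight.

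\begin{theorem}\label{thm:space}
The optimal value of any instance of \MGU{} or \MAB{} can be computed within an additive error $2^{-b}$ in space polynomial in $N$ and $b$. For \MGU{} with acyclic chains it can be computed exactly in polynomial space.
\end{theorem}

Because the gap in Theorem~\ref{thm:hard} is inverse polynomial, it can be detected by simulation. This gives a statement about strategies. An optimal strategy can always be taken to be a function of the current states and the chain played last, and we consider circuits that compute such functions.

\begin{corollary}\label{cor:circuit}
Fix $\delta>0$ and one of the problems in Theorem~\ref{thm:hard}. If every instance has a $(1+N^{-\delta})$-approximate strategy computed by a circuit of size polynomial in $N$, then $\mathrm{PSPACE}=\mathrm{MA}$. If such circuits can be found in polynomial time, then $\mathrm{PSPACE}=\mathrm{BPP}$.
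\end{corollary}

The theorem of Banks and Sundaram concerns indices computed from one arm at a time. Under the assumption $\mathrm{PSPACE}\neq\mathrm{MA}$, the corollary rules out every succinct rule, including priority rules that are tailored to the whole instance with unlimited preprocessing.

\medskip\noindent\textbf{Our technique:}
The arms cannot communicate, and they offer no internal actions. The player only decides when to leave an arm. We build two gadgets from this decision.

The first is a way to buy information. Before leaving an arm, the player may take one more tiny step, which reveals a random sign that determines how long the rest of the arm is. The step delays more urgent work, and this delay is its price.

The second is a way to use information. A \emph{tester} arm has a final step of low priority. The player can take it at once, delaying the unfinished parts of the other arms, or pay for a switch and take it later. The first cost is affine in the signs and the second is constant. So the tester contributes a hinge $\min(0,\ell(v))$, where $v\in\{0,\pm1\}^n$ lists the signs seen so far. We show how to give every tester its own arbitrary affine form $\ell$.

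Sums of hinges are concave, while the clauses of a formula are not. We therefore subtract a square from each clause to make it concave. The observations form a martingale, so the expectation of that square depends only on how likely each sign is to be bought, and suitable prices cancel it exactly. What remains is the expected number of violated clauses in a stochastic satisfiability game.

\subsubsection{General Metric Switching Cost}

Li and Liu \cite{LL22} gave a constant-factor approximation for bringing $K$ chains to their targets when the switching costs form a metric. They asked about the generalization in which targets carry random rewards.

\begin{definition}[\MGR]
We are given $n$ independent Markov systems located in a metric space with a root, and an integer quota $Q\ge1$. A system may have several absorbing targets, at least one of which is reachable from every state. Each target carries a positive integer reward, collected on arrival. The player starts at the root, and switching costs the distance travelled. The game ends when the collected reward is at least $Q$ or all systems are finished. We minimize the expected total cost.
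\end{definition}

A random reward is represented by splitting a target into copies. The reward may also be correlated with the cost of reaching it. Zero rewards are handled by replacing each reward $r$ with $(n+1)r+1$ and $Q$ with $(n+1)Q$.

\begin{theorem}\label{thm:reward}
There is a deterministic strategy for \MGR, with each move computable in polynomial time, whose expected cost is $O(1)$ times the optimum. The quota is used only to decide when to stop.
\end{theorem}

\noindent\textbf{Our technique:}
We use the repetition and critical-scale ideas that Jiang, Li, Liu and Singla \cite{JLLS20} developed for stochastic $k$-TSP. The new difficulty is that the optimal strategy may play any prefix of a chain and return to it later. We put a price on movement cost and stop each chain optimally at that price. Then every unplayed suffix of our plan still has a good ratio of expected reward to expected cost. This lets us compare the two strategies on the same trajectories. With good probability, what we collect and the competitor misses outweighs what the competitor collects and we miss.

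\section{Related Work}

Asawa and Teneketzis \cite{AT96} introduced a switching index that partly describes optimal strategies, and Ni\~no-Mora \cite{Nin08} gave fast algorithms for computing it. Jun \cite{Jun04} surveys the economics literature. Guha and Munagala \cite{GM09,GM13} obtained constant-factor approximations for martingale bandits with a budget on metric switching costs. They note that their problem is MAX-SNP-hard because it contains orienteering. Hardness of that kind comes from the metric and disappears when all distances are equal.

Other adaptive problems with independent components have been proved hard only recently. Examples are Pandora's box with nonobligatory inspection \cite{FLL23} and stochastic scheduling on parallel machines \cite{MPUZ26}. Those problems involve irrevocable local choices or parallel processing, and ours has neither. Our reduction starts from a game against nature in the sense of Papadimitriou \cite{Pap85}. The use of interactive proofs to obtain a gap for such games is taken from Condon, Feigenbaum, Lund and Shor \cite{CFLS97}.

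Ene, Nagarajan and Saket \cite{ENS17} introduced stochastic $k$-TSP, in which a visit to a vertex reveals its reward, and \cite{JLLS20} gave a constant-factor approximation. Theorem~\ref{thm:reward} is a common extension of that approximation guarantee and the one in \cite{LL22}. Decoupling arms by a price on playing cost is a standard Lagrangian device, used with metric costs in \cite{GM09}. Gupta, Jiang, Scully and Singla \cite{GJSS19} treat Markov chains under combinatorial constraints when switching is free.

\section{Preliminaries}

\textbf{Notation:} We write $z^+=\max(z,0)$, and $\OPT$ denotes the optimal expected cost of a Markov game. A \emph{session} is a maximal run of consecutive rounds on one chain, so the switching cost in \MGU{} is the number of sessions. When comparing strategies, we draw the trajectory of every chain in advance and run the strategies on the same trajectories.

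Let $V(x,j)$ be the optimal cost in \MGU{} when the joint state is $x$ and chain $j$ was played last, with $j=\bot$ at the start. Let $x[i\to s]$ be $x$ with chain $i$ moved to $s$. By the theory of stochastic shortest paths \cite{BT91}, there is an optimal stationary deterministic strategy, and
\begin{equation}\label{eq:bellman}
V(x,j)=\min_i\big\{\ind[i\ne j]+J(x,i)\big\},\qquad
J(x,i)=C_{x_i}+\sum_{s\text{ non-target}}P_{x_i,s}\,V(x[i\to s],i).
\end{equation}

\subsection{Grade}

\begin{fact}[\cite{DTW03}]\label{fact:grade}
Every non-target state of a Markov system has a real number, its grade, with the following property. If switching is free and the game ends at the first target, then any strategy that always plays a chain of least grade is optimal.
\end{fact}

\subsection{Stochastic Satisfiability}

A \emph{stochastic formula} is a 3-CNF formula whose variables $1,\dots,n$ are each marked existential or random. The variables are set in order. A random variable is set by a fair coin, and an existential one by a player who sees the earlier values. Let $\viol$ be the least expected number of violated clauses that the player can achieve. Private randomness does not help the player.

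\begin{fact}\label{fact:ssat}
It is PSPACE-hard to distinguish $\viol=0$ from $\viol\ge 1/2$. We may assume that each clause has three distinct variables and that each variable occurs in some clause.
\end{fact}

Indeed, every language in PSPACE has a public-coin interactive proof with perfect completeness and soundness error at most $1/2$ (Shamir \cite{Sha92}; see \cite[Chapter 8]{AB09}). Take the prover's bits as existential variables and the verifier's coins as random variables. Then express acceptance of the transcript by the Cook--Levin construction, with the auxiliary variables existential and last.

\subsection{The Doubling Technique}

The following variant of the doubling argument in \cite{ENS17,JLLS20,LL22} is proved in Appendix~\ref{app:doubling}.

\begin{lemma}\label{lem:doubling}
Suppose that for every instance of \MGR{} and every $B>0$ we have a procedure that starts and ends at the root and has the following two properties.
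\begin{enumerate}
\item[(i)] Its expected cost is at most $\alpha B$.
\item[(ii)] For every strategy $\pi$ whose cost never exceeds $B$, it collects at least as much reward as $\pi$ with probability at least $3/4$.
\end{enumerate}
Let $B_0$ be the smallest movement cost. Run the procedure with $B=B_0,2B_0,4B_0,\dots$, each time from the current states, until the game ends. For every quota, the expected cost is at most $10\alpha\cdot\OPT$.
\end{lemma}

\section{Markov Game with Unit Metric}

We reduce stochastic satisfiability to a probing game, the probing game to a scheduling game, and the scheduling game to \MGU. We then pass to discounted bandits and prove the upper bound.

\subsection{A Probing Game}

\begin{definition}[Probing game]
There are independent uniform signs $\xi_1,\dots,\xi_n\in\{\pm1\}$, and we put $\xi_0=1$. Some indices $j\ge1$ are \emph{optional} and have integer prices $q_j\ge1$. There are also $m\ge1$ forms $\ell_k(\xi)=\sum_{j=0}^n c_{kj}\xi_j$ with integer coefficients. For $j=1,\dots,n$ in order, the player sees $\xi_j$ for free if $j$ is not optional, and otherwise decides whether to \emph{probe} $j$ and see it. Finally the player picks $Z\subseteq[m]$ and pays
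\[
\Phi=\sum_{j\text{ probed}}q_j+\sum_{k\in Z}\ell_k(\xi).
\]
We write $\val$ for the minimum of $\E\Phi$.
\end{definition}

\begin{lemma}\label{lem:probing}
From a stochastic formula one can compute in polynomial time an integer $\kappa$ and a probing game, with polynomially bounded prices and coefficients, such that $\val=\kappa+\viol$.
\end{lemma}

\begin{proof}
The optional indices are the existential variables. Let $v_j=\xi_j$ if the player sees $\xi_j$, and $v_j=0$ otherwise, with $v_0=1$. Declare an existential variable true if $v_j\neq0$, and a random variable true if $v_j=1$. Under this encoding, the probing decisions are exactly a strategy for the formula, with the probed signs serving as private coins.

For a clause $D$ on the variables $j_1,j_2,j_3$, put $t_D=v_{j_1}+3v_{j_2}+9v_{j_3}$. This is an integer in $[-13,13]$ that determines its three digits. So there is a function $u_D:\{-13,\dots,13\}\to\{0,1\}$ such that $u_D(t_D)=1$ exactly when $D$ is violated. Let $\varphi_D(t)=u_D(t)-t^2$. For $-12\le\tau\le12$ define
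\[
n_{D,\tau}=2\varphi_D(\tau)-\varphi_D(\tau-1)-\varphi_D(\tau+1)
=2+2u_D(\tau)-u_D(\tau-1)-u_D(\tau+1)\in\{0,\dots,4\}.
\]
The function $t\mapsto\min(0,t-\tau)$ has second difference $-1$ at $\tau$ and $0$ elsewhere. Hence there are integers $\alpha_D,\alpha'_D$ with
\begin{equation}\label{eq:hinges}
\sum_{\tau}n_{D,\tau}\min(0,t-\tau)=u_D(t)-t^2-\alpha_D-\alpha'_Dt
\qquad(t=-13,\dots,13).
\end{equation}
For each $D$ and $\tau$, include $n_{D,\tau}$ copies of the form $\xi_{j_1}+3\xi_{j_2}+9\xi_{j_3}-\tau$. For every variable $j$, let $q_j$ be the sum, over the clauses $D$ containing $j$, of the square of its coefficient in $t_D$. This is the price of $j$ if $j$ is optional.

The unseen signs have conditional mean zero. So the best choice of $Z$ has conditional expected cost $\sum_k\min(0,\ell_k(v))$. Whether $\xi_j$ is seen is decided independently of $\xi_j$, so $\E[v_j\mid v_1,\dots,v_{j-1}]=0$. It follows that $\E t_D=0$ and that all cross terms in $\E t_D^2$ vanish. Thus
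\[
\sum_D\E t_D^2=\sum_{j=1}^n q_j\Pr[\xi_j\text{ is seen}]
=\E\sum_{j\text{ probed}}q_j+\sum_{j\text{ random}}q_j .
\]
Summing \eqref{eq:hinges} over the clauses, we see that the prices cancel. For any probing decisions and the best $Z$,
\[
\E\Phi=\E[\text{number of violated clauses}]+\kappa,
\qquad \kappa=-\sum_D\alpha_D-\sum_{j\text{ random}}q_j. \qedhere
\]
\end{proof}

From now on fix this probing game, and let $M=\sum_{j\text{ optional}}q_j+\sum_{k,j}|c_{kj}|$. Then $|\Phi|\le M$ whatever the player does.

\subsection{A Scheduling Game}

A \emph{job} is a sequence of \emph{steps} that must be played in order. A step $a$ has an integer \emph{level} $g_a$ and a \emph{length} $p_a>0$. Put $H=n+1+m$ and $G=H+2m+2$. We create the following jobs.
\begin{itemize}
\item \emph{Variable job} $j$, for $0\le j\le n$. It starts with a \emph{head} of level $j+1$. If $j$ is optional, a \emph{reveal step} of level $H+1$ comes next. It ends with $m$ \emph{pieces}, where piece $k$ has level $H+2k-1$. The sign $\xi_j$ is shown just after the reveal step if $j$ is optional, and just after the head otherwise.
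\item \emph{Tester job} $k$, for $1\le k\le m$. It consists of a head of level $n+1+k$ and a \emph{tail} of level $H+2k+1$.
\item One \emph{separator job}, with $m$ steps of levels $H+2,H+4,\dots,H+2m$.
\end{itemize}
Levels never decrease along a job and lie in $[1,G-1]$. The heads occupy the levels $1,\dots,H$. Reveal steps and tails are called \emph{short}, and all other steps are \emph{long}. Each job has at most one short step, which comes second. Let $W$ be the number of steps and $W_{\rm long}$ the number of long steps. Set
\[
A=8W^2G,\qquad L=4AWGM .
\]
For a short step $a$ whose job has head $h$, define
\[
I(a)=\sum_{b\text{ long},\ g_b>g_h}(g_a-g_b)^+ .
\]
This is an integer with $1\le I(a)\le WG$. Let $d_{kj}=I(\text{tail }k)\,c_{kj}$ for $k\ge1$, and $d_{0,j}=d_{-1,j}=0$. The lengths are as follows.
\[
\begin{array}{ll}
\text{heads and separator steps:} & L,\\[3pt]
\text{piece $k$ of variable job $j$:} & L+\tfrac A2\,(d_{kj}-2d_{k-1,j}+d_{k-2,j})\,\xi_j,\\[3pt]
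\text{the tail $a$ of a tester job:} & 1/I(a),\\[3pt]
\text{the reveal step $a$ of job $j$:} & Aq_j/(L\,I(a)).
\end{array}
\]
Since $|d_{kj}|\le WGM$, long steps have length in $[L/2,\,3L/2]$. Short steps have length in $[1/(LWG),\,1]$.

A \emph{policy} plays all the steps, choosing each one on the basis of the signs shown so far. The resulting order is its \emph{schedule}. An \emph{inversion} is a pair $(a,b)$ with $a$ played before $b$ and $g_a>g_b$, and its \emph{weight} is $p_ap_b(g_a-g_b)$. The \emph{score} of the schedule is
\[
\Psi=L\cdot(\text{number of sessions})+(\text{total weight of inversions}).
\]
Let $\Psi^*$ be the least expected score. Playing the steps in order of level shows that $\Psi^*\le LW$.

\subsection{Analysis}

Call a short step \emph{attached} if it is played immediately after the head of its job.

\begin{lemma}\label{lem:attached}
Suppose that the long steps are played in nondecreasing order of level, and that the short step $a$ is attached. The inversions $(a,b)$ with $b$ long have total weight $Aq_j$ if $a$ is the reveal step of job $j$. They have total weight $L+A\ell_k(\xi)$ if $a$ is the tail of tester $k$.
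\end{lemma}

\begin{proof}
The long steps played after $a$ are those in the sum defining $I(a)$. If $a$ is a reveal step, the ones of lower level than $a$ are heads. The weight is then $p_aL\,I(a)=Aq_j$.

Let $a$ be the tail of tester $k$. It forms an inversion with piece $l$ of each variable job for $l\le k$, and the levels differ by $2(k+1-l)$. Summing by parts twice gives
\[
\sum_{l=1}^k(k+1-l)(d_{lj}-2d_{l-1,j}+d_{l-2,j})=d_{kj}.
\]
So the weight is $p_a\big(L\,I(a)+A\sum_{j}d_{kj}\xi_j\big)=L+A\ell_k(\xi)$.
\end{proof}

\begin{lemma}[Key Lemma]\label{lem:key}
With $\Psi_0=L(W_{\rm long}+m)$, we have
\[
\Psi_0+A\cdot\val\ \le\ \Psi^*\ \le\ \Psi_0+A\cdot\val+A/8 .
\]
\end{lemma}

\begin{proof}
\textbf{Upper bound.} Take an optimal probing strategy. Play the heads in order of level. Attach the reveal step of job $j$ if the strategy probes $j$, and attach the tail of tester $k$ if $k\in Z$. The information needed for these decisions is available in time, since all variable heads precede all tester heads. Then play the remaining steps in nondecreasing order of level, putting each remaining reveal step immediately before the first piece of its job.

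There are at most $W_{\rm long}+m-|Z|$ sessions. The first step of every inversion is an attached short step. Inversions between two short steps have total weight at most $W^2G=A/8$. Lemma~\ref{lem:attached} therefore gives $\Psi\le\Psi_0+A\Phi+A/8$.

\medskip\noindent
\textbf{Lower bound.} Fix any policy. We say that it commits a \emph{foul} when it chooses either
\begin{enumerate}
\item[(F1)] a long step, while a long step of lower level is unplayed; or
\item[(F2)] a reveal step that is not attached, while some head is unplayed.
\end{enumerate}
A foul can be recognized before the chosen step is played.

Define a probing strategy that simulates the policy. It probes $j$ when the policy attaches the reveal step of job $j$, and it puts $k$ in $Z$ when the policy attaches the tail of tester $k$. The simulation ends at the first foul, or once the step following the last head has been chosen. After that the strategy probes nothing and leaves $Z$ unchanged. This strategy is legal: during the simulation the heads are played in order, and the only signs shown to the policy are free or probed.

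We claim that $\Psi\ge\Psi_0+A\Phi$ for every value of the signs. Taking expectations then completes the proof.

\smallskip\noindent
\textbf{Case (1):} [(F1) occurs at some time.] Two long steps form an inversion. Since $L/4\ge W+1$ and $L\ge AM$,
\[
\Psi\ge L^2/4\ge LW+L\ge\Psi_0+AM\ge\Psi_0+A\Phi .
\]

\noindent
\textbf{Case (2):} [(F1) never occurs.] The long steps are played in nondecreasing order of level. Between any two long steps of the same job there is a level occupied by a long step of another job. So a session contains at most one long step, and every session without one consists of a single short step.

A tail that is not attached forms a session by itself and contributes $L$ to the score. The attached short steps contribute the amounts in Lemma~\ref{lem:attached}. Hence
\begin{equation}\label{eq:lower}
\Psi\ \ge\ \Psi_0+A\Big(\sum_{\text{reveal $j$ attached}}q_j+\sum_{\text{tail $k$ attached}}\ell_k(\xi)\Big)+L\,Y,
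\end{equation}
where $Y$ is the number of reveal steps that form a session by themselves.

If there is no foul, the expression in parentheses is $\Phi$, and the claim follows. If (F2) occurs, the offending reveal step does not directly follow its head, and another head separates it from its first piece. So $Y\ge1$, and \eqref{eq:lower} gives $\Psi\ge\Psi_0-AM+L\ge\Psi_0+AM\ge\Psi_0+A\Phi$.
\end{proof}

\subsection{Reduction to \MGU}\label{sec:markov}

Put
\[
\eta=\frac1{2L^2W^2G},\qquad \lambda=\frac1{\eta^2L}.
\]
We turn each job into an acyclic chain. Its states are the steps of the job, with two copies of each step that comes after the sign is shown, one for each value of the sign. These are followed by an \emph{exit state}.

Playing step $a$ costs $\lambda\theta_ag_a$, where $\theta_a=\eta p_a$, and reaches the target with probability $\theta_a$. Otherwise the chain moves on to its next step or to its exit state, tossing a fair coin if the sign is due to be shown. An exit state has level $G$ and $\theta=1$. That is, it costs $\lambda G$ and reaches the target surely.

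Each play costs $\lambda$ times its level times its probability of ending the game. So for every strategy,
\begin{equation}\label{eq:level}
\E[\text{movement cost}]=\lambda\cdot\E[\text{level of the play that ends the game}].
\end{equation}

\begin{lemma}\label{lem:markov}
There is a rational number $X$, computable in polynomial time, such that
\[
\Big|\OPT-X-\frac AL\cdot\viol\Big|\le\frac{A}{8L}.
\]
\end{lemma}

\begin{proof}
Suppose that some step is unplayed. Playing an exit state now costs at least $\lambda G$. Instead we could play all the remaining steps and then the exit state of the current chain. By \eqref{eq:level}, this costs at most $W+\lambda(G-\theta_{\min})$ in expectation, where $\theta_{\min}\ge\eta/(LWG)$ is the least value of any $\theta_a$. Since $\lambda\theta_{\min}\ge2W$, the second option is strictly better.

An optimal strategy therefore plays all the steps first, as long as the game lasts, and then takes the exit of the current chain without a switch. Deterministic strategies of this form correspond to deterministic policies of the scheduling game, by listing what is played while no target is reached.

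Condition on the signs, and let $a_1,\dots,a_W$ be the schedule. The game reaches round $t$ with probability $\sigma_t=\prod_{u<t}(1-\theta_{a_u})$. We have $\sigma_t\in[1-\Theta,1]$, where $\Theta=2\eta LW\ge\sum_a\theta_a$. The expected switching cost is the sum of $\sigma_t$ over the rounds $t$ that start a session. The expected movement cost is
\[
\lambda\Big(\sum_{t=1}^W\sigma_t\theta_{a_t}g_{a_t}+\sigma_{W+1}G\Big).
\]
Exchanging two adjacent steps $a=a_t$ and $b=a_{t+1}$ lowers this expression by exactly
\[
\lambda\sigma_t\theta_a\theta_b(g_a-g_b)=\sigma_t\,p_ap_b(g_a-g_b)/L .
\]
Sorting the schedule by adjacent exchanges removes each inversion exactly once. By \eqref{eq:level}, the sorted schedule has expected movement cost
\[
F(\xi)=\lambda\sum_{y=0}^{G-1}\ \prod_{a:\,g_a\le y}(1-\theta_a),
\]
which does not depend on the policy. The conditional expected total cost thus lies between $F(\xi)+(1-\Theta)\Psi/L$ and $F(\xi)+\Psi/L$. Taking expectations and minimizing over policies gives
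\[
(1-\Theta)\Psi^*\le L\big(\OPT-\E F(\xi)\big)\le\Psi^* .
\]
Here $\Theta\Psi^*\le2\eta L^2W^2\le A/8$. By Lemmas~\ref{lem:probing} and~\ref{lem:key}, the statement holds with $X=\E F(\xi)+(\Psi_0+A\kappa)/L$.

Finally, $\E F(\xi)$ is computable in polynomial time. The signs are independent, so the expectation of each product factors over the jobs, and each factor is an average of at most two terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
The two cases of Fact~\ref{fact:ssat} give $\OPT\le X+A/(8L)$ and $\OPT\ge X+3A/(8L)$ respectively. Playing one chain to its end shows that $\OPT\le\lambda G+1$. The quantities $A,L,G,\lambda,1/\eta$ are integers bounded by a polynomial in the size of the formula, so the relative gap is inverse polynomial. Every number in the instance is a ratio of polynomially bounded integers.

Now add chains that consist only of an exit state and a target. The first paragraph of the proof of Lemma~\ref{lem:markov} shows that they do not change $\OPT$. Polynomially many of them make $N^{-\delta}$ smaller than a tenth of the relative gap.
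\end{proof}

\subsection{Discounted Bandits}

The next lemma converts the probability of ending the game into discounting, by slowing each state down.

\begin{lemma}\label{lem:discount}
Consider an instance of \MGU{} in which every non-target state $s$ moves to the target with probability $\theta_s>0$. Let $\beta\in(0,1)$, and let $\mu_s\in[(1-\beta)/\theta_s,\,1]$ for each such $s$. Turn each chain into an arm as follows. The target is absorbing and costs $0$ per round. A round in a non-target state $s$ costs $\mu_sC_s$, and then the arm
\begin{itemize}
\item stays idle at $s$ with probability $(1-\mu_s)/\beta$;
\item moves to each non-target state $s'$ with probability $\mu_sP_{s,s'}/\beta$;
\item moves to the target with probability $(\mu_s\theta_s-(1-\beta))/\beta$.
\end{itemize}
With unit switching cost, the least expected $\beta$-discounted cost equals $\OPT$.
\end{lemma}

\begin{proof}
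The probabilities are nonnegative and sum to $1$. Once an arm reaches its target, it is optimal to stay there at no cost. So it suffices to check that the function $V$ in \eqref{eq:bellman} solves the discounted Bellman equation on the joint states that contain no target, because that equation has a unique solution.

With continuation values $V$, the discounted cost of playing arm $i$ in the joint state $x$, apart from the switch, is
\[
\hat J(x,i)=\mu_{x_i}J(x,i)+(1-\mu_{x_i})V(x,i).
\]
Since $V(x,i)\le J(x,i)$, we have $V(x,i)\le\hat J(x,i)\le J(x,i)$. Therefore
\[
V(x,j)\le\min_i\{\ind[i\ne j]+V(x,i)\}\le\min_i\{\ind[i\ne j]+\hat J(x,i)\}\le\min_i\{\ind[i\ne j]+J(x,i)\}=V(x,j),
\]
so equality holds throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b) and (c)]
Apply Lemma~\ref{lem:discount} to the instance of Section~\ref{sec:markov}, with $1-\beta=\eta/(LWG^2)\le\theta_{\min}/G$.

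For (b), take $\mu_s=(1-\beta)/\theta_s$. The targets become unreachable and can be deleted. A round in state $s$ costs $(1-\beta)\lambda g_s$, which never decreases along a trajectory. All numbers are still ratios of polynomially bounded integers.

For (c), let $e_s$ be the expected movement cost of playing a chain from $s$ until it reaches its target, with $e=0$ at the target. Take $\mu_s=(1-\beta)e_s/C_s$. By \eqref{eq:level} we have $\lambda g_s\le e_s\le\lambda G$. Since $C_s=\lambda\theta_sg_s$, this puts $\mu_s$ in the allowed range. A round in state $s$ costs $(1-\beta)e_s$. Using $\sum_{s'}P_{s,s'}e_{s'}=e_s-C_s$, the expected value of $e$ after one round is
\[
\frac{(1-\mu_s)e_s+\mu_s(e_s-C_s)}{\beta}=\frac{e_s-(1-\beta)e_s}{\beta}=e_s .
\]
So the cost per round is a martingale.

In both cases a round costs at most $(1-\beta)\lambda G$. Define the reward of a state to be $(1-\beta)\lambda(G+1)$ minus its cost. The rewards are positive, and they are nonincreasing in (b) and a martingale in (c). The optimal discounted reward is $\lambda(G+1)-\OPT$, which lies in $[\lambda-1,\,\lambda(G+1)]$. The relative gap is again inverse polynomial, and we pad as before.
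\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:circuit}]
In the hard instances, all costs and rewards are polynomially bounded. The game in (a) lasts polynomially many rounds. In (b) and (c), $1/(1-\beta)$ is polynomially bounded, so the rounds beyond a polynomial horizon contribute a negligible amount. Polynomially many simulations therefore estimate the value of a given circuit within a tenth of the gap, with high probability.

Merlin sends a circuit, and Arthur accepts if its estimated value is on the better side of the midpoint of the gap. If $\viol=0$, a $(1+N^{-\delta})$-approximate strategy is accepted with high probability. If $\viol\ge1/2$, every circuit is rejected with high probability. Hence $\mathrm{PSPACE}\subseteq\mathrm{MA}$. If Arthur can construct the circuit himself, then $\mathrm{PSPACE}\subseteq\mathrm{BPP}$.
\end{proof}

\subsection{Polynomial Space}

Chains with cycles can be played for arbitrarily long. The point of the proof is that an optimal strategy is unlikely to switch many times.

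\begin{proof}[Proof of Theorem~\ref{thm:space}]
Consider \MGU, and let $V^0(x)$ be the optimal cost from $x$ when switching is free. By Fact~\ref{fact:grade}, it is attained as follows: pick a chain of least grade, play it until its grade exceeds the grade at which it was picked, and repeat. No state is picked twice, so there are at most $N$ sessions. Hence $V(x,j)\le V^0(x)+N$ for all $x$ and $j$.

Fix an optimal stationary strategy. From any $(x,j)$ its expected movement cost is at least $V^0(x)$, so it starts at most $N$ further sessions in expectation. Applying Markov's inequality repeatedly, it uses more than $2Nr$ sessions with probability at most $2^{-r}$.

Let $\bar e$ be the largest expected cost of playing a single chain from some state to its target. It is obtained by solving a linear system, so $\bar e\le2^{\mathrm{poly}(N)}$. Let $U_k(x)$ be the least expected cost from $x$ when the player may open at most $k$ sessions. Here each session costs $1$ and may be empty, and the $k$-th must run until a target is reached. Take $k=2Nr+1$. We can follow the optimal strategy and never leave its $k$-th session, so at the initial state $x$,
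\[
\OPT\le U_k(x)\le\OPT+2^{-r}\bar e .
\]
A value of $r$ polynomial in $N$ and $b$ makes the error at most $2^{-b-1}$.

The function $U_1$ is computable in polynomial time. For $k>1$, $U_k(x)$ is $1$ plus the minimum over $i$ of an optimal stopping problem on chain $i$, in which stopping at state $s$ costs $U_{k-1}(x[i\to s])$. Each such problem is a linear program of polynomial size. Changing all its stopping costs by at most $\eps$ changes its value by at most $\eps$. So we can evaluate the recursion depth first, rounding each value to within $2^{-b-1}/k$. The depth is polynomial, and each level stores $O(N)$ numbers with polynomially many bits.

If the chains are acyclic, each transition is used at most once. Then $\OPT$ is an integer divided by the product of all denominators in the input, and polynomial precision determines it exactly.

For \MAB, let $R$ exceed all the rewards $r_s$. Form a Markov game in which playing $s$ costs $R-r_s$, reaches a new target with probability $1-\beta$, and otherwise moves as the arm does. The optimal discounted reward is $R/(1-\beta)-\OPT$.
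\end{proof}

\section{Markov Game with General Metric}

We prove Theorem~\ref{thm:reward} by constructing the procedure required by Lemma~\ref{lem:doubling}. Throughout this section, $B$ is fixed, $s_i$ is the current state of chain $i$, and $\pi$ is a strategy whose cost never exceeds $B$. We set
\[
\eps=1/40,\qquad T=50000,\qquad \nu=\eps/B .
\]

\subsection{Bicriteria Orienteering}

We need a standard routing tool; compare \cite{JLLS20}. A \emph{short path} is a path from the root of length at most $B$. The chains that $\pi$ plays always lie on a short path.

\begin{lemma}\label{lem:orient}
Given prizes in $[0,1]$ on the chains, one can find in polynomial time a tour through the root of length at most $4B$ whose prize is at least that of every short path minus $\eps$.
\end{lemma}

\begin{proof}
Round the prizes down to multiples of $\eps/n$, and replace a chain of prize $k\eps/n$ by $k$ copies of its location. For each $k$, Garg's algorithm \cite{Gar05} finds a tree containing the root and $k$ copies, of length at most twice the minimum possible. Take the largest $k$ for which this tree has length at most $2B$, and traverse the tree. No short path contains more than $k$ copies.
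\end{proof}

\subsection{Stopping Rules}

Fix a \emph{scale} $\rho>0$. The \emph{truncated reward} of a target with reward $r$ is $\min(r/\rho,1)$. For a non-target state $s$, its \emph{worth} $w(s)\in[0,1]$ is the maximum of
\[
\E[\text{truncated reward}-\nu\cdot\text{movement cost}]
\]
over all stopping rules for playing the chain from $s$. Targets have worth $0$. Worths can be computed by linear programming, and an optimal rule is to play while the worth is positive. We call it the \emph{$\rho$-rule}.

Let $m(s)$ and $c(s)$ be the expected truncated reward and the expected movement cost of the $\rho$-rule started at $s$. Since $w(s)=m(s)-\nu c(s)\ge0$,
\begin{equation}\label{eq:ratio}
w(s)\le m(s)\le1\qquad\text{and}\qquad \nu c(s)\le m(s)\le1 .
\end{equation}

\begin{lemma}\label{lem:lagrange}
The expected total truncated reward of $\pi$ is at most $\eps+\E\sum_{i\text{ played by }\pi}w(s_i)$.
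\end{lemma}

\begin{proof}
Consider the truncated reward collected so far, minus $\nu$ times the movement cost so far, plus the sum over all chains of the current worth minus the initial worth. By the optimality equation for $w$, this is a supermartingale that starts at $0$. The number of moves is bounded, because movement costs are positive. Now use $\nu B=\eps$ and $w\ge0$, and note that unplayed chains contribute nothing to the sum.
\end{proof}

\subsection{The Budgeted Procedure}

The \emph{plan at scale $\rho$} is built as follows.
\begin{enumerate}
\item Start with an empty list. For $t=1,\dots,T$, apply Lemma~\ref{lem:orient} with prize $w(s_i)$ for each unlisted chain and prize $0$ for each listed chain. Let $P_t$ be the prize of the resulting tour, and append its chains of positive prize to the list.
\item If the sum of $c(s_i)$ over the list exceeds $TB$, keep only the shortest prefix whose sum exceeds $TB$, and call the scale \emph{cost-rich}.
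\item Otherwise keep the whole list. Call the scale \emph{tour-rich} if $P_t\ge\eps$ for all $t$, and \emph{poor} if not.
\end{enumerate}
To execute the plan, follow the tours and play each chain on the list by the $\rho$-rule. By \eqref{eq:ratio}, the expected cost is at most $4TB+TB+B/\eps$.

Let $r_{\max}$ be the largest reward. If $\rho>nr_{\max}/\eps$, then $\sum_im(s_i)<\eps$, and \eqref{eq:ratio} shows that $\rho$ is poor. So the following procedure is well defined and can be planned in polynomial time.

\begin{quote}
\textbf{Procedure.} Find the smallest poor scale $\rho\in\{1,2,4,\dots\}$. Execute the plan at scale $\rho$. If $\rho>1$, also execute the plan at scale $\rho/2$.
\end{quote}

Both plans are computed from the states $s_i$, and the second skips any moves already made by the first. The procedure thus finishes every chain that either plan would finish on its own. Its expected cost is at most $(10T+80)B$.

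\subsection{Analysis}

In the next two lemmas, a single plan and $\pi$ are each run from the states $s_i$, on the same trajectories.

\begin{lemma}\label{lem:poor}
Suppose $\rho$ is poor. With probability at least $1-3\eps$, the chains finished by $\pi$ but not by the plan at scale $\rho$ have total reward less than $\rho$.
\end{lemma}

\begin{proof}
Execute the plan and condition on its outcome. Then replay $\pi$, skipping the moves already made. By the triangle inequality, this is a strategy of cost at most $B$ from the new states.

Every listed chain now has worth $0$. Since some $P_t$ is less than $\eps$, the unlisted chains on any short path have total worth less than $2\eps$. By Lemma~\ref{lem:lagrange}, the replay collects expected truncated reward at most $3\eps$. A total reward of at least $\rho$ implies a total truncated reward of at least $1$. Markov's inequality finishes the proof.
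\end{proof}

\begin{lemma}\label{lem:rich}
Suppose $\rho$ is cost-rich or tour-rich. With probability at least $0.89$, the chains finished by the plan at scale $\rho$ but not by $\pi$ have total reward at least $2\rho$.
\end{lemma}

\begin{proof}
This time run $\pi$ first. Let $\mathcal H$ be its history, and let $s_i'$ be the state in which it leaves chain $i$. Call a listed chain \emph{open} if all the states it has visited, including $s'_i$, have positive worth. The moves of the plan that $\pi$ has not made are exactly those of the $\rho$-rule on the open chains, started from $s_i'$.

Given $\mathcal H$, the truncated rewards from the open chains are independent variables in $[0,1]$. Their sum has mean
\[
\bar m=\sum_{i\text{ open}}m(s'_i).
\]
If $\bar m\ge40$, Chebyshev's inequality shows that the sum is below $2$ with probability at most $\bar m/(\bar m-2)^2<0.03$. It remains to prove that $\Pr[\bar m<40]\le0.08$.

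\smallskip\noindent
\textbf{Case (1):} [Tour-rich.] The chains played by $\pi$ have total initial worth at most $P_1+\eps$, by the choice of the first tour. All the other listed chains are open. By \eqref{eq:ratio},
\[
\bar m\ge\sum_{t=1}^TP_t-(P_1+\eps)\ge(T-2)\eps\ge40 .
\]

\noindent
\textbf{Case (2):} [Cost-rich.] Let $Y_i$ be the movement cost of the plan on chain $i$, and let $Y=\sum_iY_i$. Then $\E Y>TB$. The square $Y_i^2$ is at most twice the sum, over the moves, of the cost of the move times the cost from that move onwards. By \eqref{eq:ratio}, the second factor has conditional mean at most $1/\nu$. So $\E Y_i^2\le2\,\E Y_i/\nu$. The $Y_i$ are independent, and Chebyshev's inequality gives
\[
\Pr[Y<TB/2]\le\frac{8}{\nu\,\E Y}\le\frac8{\eps T}<0.01 .
\]
Let $Y'$ be the cost of the moves of the plan that $\pi$ has not made. Then $Y'\ge Y-B$, and \eqref{eq:ratio} gives $\E[Y'\mid\mathcal H]=\sum_{i\text{ open}}c(s_i')\le\bar m/\nu$. By Markov's inequality conditional on $\mathcal H$,
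\[
\Pr\big[\bar m<40\ \text{ and }\ Y'\ge(T/2-1)B\big]\le\frac{40}{\eps(T/2-1)}<0.07 .
\]
The two bounds together give $\Pr[\bar m<40]\le0.08$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reward}]
Let $\rho$ be the scale chosen by the procedure. By Lemma~\ref{lem:poor}, with probability at least $0.925$ the reward that $\pi$ collects and the procedure misses is less than $\rho$. If $\rho=1$, this reward is zero, because rewards are integers. If $\rho>1$, then $\rho/2$ is not poor. By Lemma~\ref{lem:rich}, with probability at least $0.89$ the procedure collects a reward of at least $\rho$ that $\pi$ misses.

In either case, the procedure collects at least as much as $\pi$ with probability more than $3/4$. Lemma~\ref{lem:doubling} now applies with $\alpha=10T+80$. Neither the procedure nor the sequence of budgets depends on $Q$.
\end{proof}

\section{Conclusions and Open Problems}

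A constant switching cost makes the value of the Markovian bandit problem PSPACE-complete to compute, even approximately and even for arms that are trivial without it. Constant-factor approximation remains possible for the Markov game with metric switching costs and random rewards. The factor given by our analysis is about $5\cdot10^6$, and we have not tried to reduce it.

Our hard instances have $\beta=1-1/\mathrm{poly}(N)$, and we do not know the complexity of exact optimization for a fixed discount factor. For chains with cycles, the exact value may need exponentially many bits, as far as our argument shows. Deciding whether it is below a given threshold is PSPACE-hard and lies in EXPTIME, and we leave its precise complexity open. Finally, we have not addressed the other extension proposed in \cite{LL22}, in which the finished chains must satisfy a general combinatorial constraint.

\appendix
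\section{Proof of Lemma~\ref{lem:doubling}}\label{app:doubling}

Fix the quota, and let $C^*$ be the random cost of an optimal strategy on the trajectories drawn in advance. Let $B_k=2^kB_0$. Let $u_k$ be the probability that our game has not ended after the phase with budget $B_k$, and put $u_{-1}=1$.

Condition on our history before phase $k$. Define a strategy $\pi$ for the current instance by replaying the optimal strategy, skipping the moves we have already made, and stopping just before the cost of the optimal strategy would exceed $B_k$. By the triangle inequality, the cost of $\pi$ never exceeds $B_k$.

Suppose that $C^*\le B_k$ and that phase $k$ collects at least as much as $\pi$. Then our total reward is at least that of the optimal strategy. If it met the quota, so have we. If it finished all the chains, so have we, because rewards are positive. Hence
\[
u_k\le\tfrac14u_{k-1}+\Pr[C^*>B_k].
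\]
Let $S_K=\sum_{k=0}^KB_ku_{k-1}$. Since $\sum_kB_k\ind[B_k<C^*]\le2C^*$,
\[
S_K=B_0+2\sum_{k=0}^{K-1}B_ku_k\le B_0+\tfrac12S_K+4\,\OPT .
\]
As $B_0\le\OPT$, we get $S_K\le10\,\OPT$ for every $K$. Our expected cost is at most $\alpha\sup_KS_K$. \qed

\begin{thebibliography}{MPUZ26}
\small
\bibitem[AB09]{AB09} S. Arora and B. Barak. \emph{Computational Complexity: A Modern Approach}. Cambridge University Press, 2009.
\bibitem[AT96]{AT96} M. Asawa and D. Teneketzis. Multi-armed bandits with switching penalties. \emph{IEEE Trans. Automatic Control}, 41:328--348, 1996.
\bibitem[BS94]{BS94} J. S. Banks and R. K. Sundaram. Switching costs and the Gittins index. \emph{Econometrica}, 62:687--694, 1994.
\bibitem[BT91]{BT91} D. P. Bertsekas and J. N. Tsitsiklis. An analysis of stochastic shortest path problems. \emph{Math. Oper. Res.}, 16, 1991.
\bibitem[CFLS97]{CFLS97} A. Condon, J. Feigenbaum, C. Lund and P. Shor. Random debaters and the hardness of approximating stochastic functions. \emph{SIAM J. Comput.}, 26, 1997.
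\bibitem[DTW03]{DTW03} I. Dumitriu, P. Tetali and P. Winkler. On playing golf with two balls. \emph{SIAM J. Discrete Math.}, 16, 2003.
\bibitem[ENS17]{ENS17} A. Ene, V. Nagarajan and R. Saket. Approximation algorithms for stochastic $k$-TSP. In \emph{FSTTCS}, 2017.
\bibitem[FLL23]{FLL23} H. Fu, J. Li and D. Liu. Pandora box problem with nonobligatory inspection: hardness and approximation scheme. In \emph{STOC}, 2023.
\bibitem[Gar05]{Gar05} N. Garg. Saving an epsilon: a 2-approximation for the $k$-MST problem in graphs. In \emph{STOC}, 2005.
\bibitem[GJ74]{GJ74} J. C. Gittins and D. M. Jones. A dynamic allocation index for the sequential design of experiments. In \emph{Progress in Statistics}, 1974.
\bibitem[GJSS19]{GJSS19} A. Gupta, H. Jiang, Z. Scully and S. Singla. The Markovian price of information. In \emph{IPCO}, 2019.
\bibitem[GM09]{GM09} S. Guha and K. Munagala. Multi-armed bandits with metric switching costs. In \emph{ICALP}, 2009.
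\bibitem[GM13]{GM13} S. Guha and K. Munagala. Approximation algorithms for Bayesian multi-armed bandit problems. arXiv:1306.3525, 2013.
\bibitem[JLLS20]{JLLS20} H. Jiang, J. Li, D. Liu and S. Singla. Algorithms and adaptivity gaps for stochastic $k$-TSP. In \emph{ITCS}, 2020.
\bibitem[Jun04]{Jun04} T. Jun. A survey on the bandit problem with switching costs. \emph{De Economist}, 152:513--541, 2004.
\bibitem[LL22]{LL22} J. Li and D. Liu. Multi-token Markov game with switching costs. In \emph{SODA}, 2022. arXiv:2107.05822.
\bibitem[MPUZ26]{MPUZ26} B. Moseley, K. Pruhs, M. Uetz and R. Zhou. Minimizing completion times of stochastic jobs on parallel machines is hard. arXiv:2601.17425, 2026.
\bibitem[Nin08]{Nin08} J. Ni\~no-Mora. A faster index algorithm and a computational study for bandits with switching costs. \emph{INFORMS J. Comput.}, 20, 2008.
\bibitem[Pap85]{Pap85} C. H. Papadimitriou. Games against nature. \emph{J. Comput. System Sci.}, 31, 1985.
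\bibitem[PT99]{PT99} C. H. Papadimitriou and J. N. Tsitsiklis. The complexity of optimal queuing network control. \emph{Math. Oper. Res.}, 24, 1999.
\bibitem[Sha92]{Sha92} A. Shamir. IP = PSPACE. \emph{J. ACM}, 39, 1992.
\end{thebibliography}

\end{document}
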